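# Universality of the Wheeler–DeWitt equation on curved minisuperspaces and the existence of a global clock

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider minisuperspace models with any number of degrees of freedom, an arbitrary potential and a Lorentzian target space that may be curved. The path-integral measures attached to field redefinitions all lead to one exact Wheeler–DeWitt equation, but more general local measures can add an arbitrary potential of order $\hbar^2$. We determine when this remaining ambiguity can be removed by a momentum-dependent redefinition of the wavefunction. We prove that all orderings, measures and choices of lapse are equivalent to all orders in $\hbar$ if and only if the classical model has a global clock, that is, a surface in the constraint manifold crossed exactly once by every solution. Otherwise, there is a continuum of inequivalent theories already at order $\hbar^2$. Universality holds for flat and open universes with any positive scalar potential. It fails for the closed universe with a massive scalar field. Among the diagonal class A Bianchi models with cosmological constant $\Lambda\neq0$, it fails only for type IX with $\Lambda>0$.

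## 1 Introduction

A classical Hamiltonian constraint does not determine a unique Wheeler–DeWitt (WDW) equation [1–3]. One must choose an operator ordering in the canonical approach, or a measure in the path integral. One must also decide which multiple of the constraint to quantize, since the lapse can be rescaled by a function of the fields. The question is whether these choices define different quantum theories.

Kaimakkamis, Partouche, Sil and Toumbas [4] addressed it for the scale-factor model. For the measures related by field redefinitions, they found that the wavefunction dressed by the square root of the Hilbert-space measure, $\Psi=\sqrt\mu\,\psi$, obeys

$$-\frac{\hbar^2}{2}\left(\nabla^2+W\right)\Psi+V\Psi=0 ,\tag{1.1}$$

with $W=0$. Franken, Kaimakkamis, Partouche and Toumbas [5] extended this result to flat target spaces of any dimension. Curved target spaces were left open, although they already occur for Bianchi IX or for an isotropic universe with two canonical scalars. Moreover, even in the flat case, a general ordering has $W\neq0$ and is not covered by these works.

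In the present work we treat arbitrary curvature and arbitrary orderings. No rescaling of the wavefunction can change $W$, so we allow the dressing $\sqrt\mu$ to become an operator that also depends on the momenta. This is the analogue of a field redefinition involving derivatives in effective field theory, and it leaves the classical limit of every observable unchanged. Our main result is that such dressings remove all ambiguities exactly when the classical model admits a global clock. The ordering problem is therefore equivalent to the global problem of time studied by Hájíček [6].

In Sect. 2, we define the models and establish two properties of their classical flow. In Sect. 3, we obtain the WDW operator of a general local measure. Sect. 4 defines the equivalence of two quantizations and describes what it preserves. The criterion is proved in Sect. 5 and applied to isotropic and Bianchi cosmologies in Sect. 6. Earlier work is discussed in Sect. 7, and the limits of the result in Sect. 8.

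## 2 Classical minisuperspace models

Let us consider the $\sigma$-model

$$L=N\left(\frac{1}{2N^2}\,\gamma_{ij}(q)\,\dot q^i\dot q^j-V(q)\right).\tag{2.1}$$

The target space $\mathcal T$ is a smooth connected manifold of dimension $m\ge1$, from which singular configurations such as a vanishing scale factor are excluded. The metric has signature $(-,+,\dots,+)$ and $V$ is smooth. Our only further assumption is that $\mathcal T$ carries a function $\tau$ with timelike gradient. In cosmological models, the logarithm of the spatial volume is such a function.

The constraint, the constraint surface and the generator of the motion are

$$H=\tfrac12\gamma^{ij}p_ip_j+V,\qquad \Sigma=\{H=0\}\subset T^*\mathcal T,\qquad X=\{\,\cdot\,,H\}.\tag{2.2}$$

A *trajectory* is a maximal integral curve of $X$ in $\Sigma$, parametrized by the time $t$ of the gauge $N=1$. It need not exist for all $t$. Rescaling the lapse by a function $f(q)>0$ gives a model of the same form, with constraint $fH$ and with $X$ replaced by $fX$ on $\Sigma$.

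We say that the model has a *global clock* if $X$ does not vanish on $\Sigma$ and there is a smooth hypersurface $S\subset\Sigma$, transverse to $X$, that every trajectory meets exactly once. This property does not depend on the lapse.

**Integration along the flow.** Suppose that $S$ is a global clock. Choose a vector field $Z$ near $\Sigma$ such that $ZH=1$, and define, wherever the flows exist,

$$\Phi(s,E,t)=e^{tX}e^{EZ}s,\qquad s\in S .$$

The differential of $\Phi$ is invertible at $E=t=0$ by transversality. It is then invertible on the whole set $D_0=\{E=0\}$, because $e^{tX}$ is a local diffeomorphism. Moreover, $\Phi$ maps $D_0$ bijectively, and hence diffeomorphically, onto $\Sigma$. By the inverse function theorem along a submanifold, $\Phi$ is a diffeomorphism from a neighbourhood $D$ of $D_0$ onto a neighbourhood of $\Sigma$.

Keep only the points $(s,E,t)$ for which the segment joining them to $(s,E,0)$ lies in $D$. They form an open set containing $D_0$, whose image we call $\Omega$. In these coordinates $X=\partial_t$. Hence, on the fixed neighbourhood $\Omega$ of $\Sigma$, any smooth function $w$ is a time derivative:

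$$Xg=w,\qquad g(s,E,t)=\int_0^t w(s,E,t')\,dt' .\tag{2.3}$$

**A bound on the momenta.** Since $\gamma$ is indefinite, the constraint alone does not bound $p$. However, the following holds for any model:

*(B) Let $K\subset\Sigma$ and $C\subset\mathcal T$ be compact. The trajectory segments that start in $K$ and stay above $C$ are all contained in one compact subset of $\Sigma$.*

This is immediate for $m=1$. For $m\geq2$, let $|p|$ be the norm in an auxiliary Riemannian metric. Above $C$, the quantity $\gamma^{ij}p_ip_j=-2V$ is bounded, so $p/|p|$ approaches the null cone when $|p|$ is large. A timelike covector is never orthogonal to a null one. There are thus positive constants $P,c_1,c_2$ such that, for $|p|\ge P$,

$$|\dot\tau|=|\gamma^{ij}p_i\,\partial_j\tau|\ge c_1|p|,\qquad \left|\frac{d|p|}{dt}\right|\le c_2|p|^2,$$

where the second bound follows from Hamilton's equations. On any interval where $|p|\ge P$, the function $\tau$ is therefore monotonic, and $\ln|p|$ varies by at most $(c_2/c_1)(\max_C\tau-\min_C\tau)$. This proves (B).

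We will also use a theorem of Duistermaat and Hörmander (Ref. [7], Theorem 6.4.2). Let a smooth vector field on a manifold $M$ satisfy two conditions:

- **(D1)** No maximal integral curve is contained in a compact set.
- **(D2)** For each compact set $K$, the segments of integral curves with both ends in $K$ lie in a common compact set.

Then there is a diffeomorphism from $M$ onto an open neighbourhood of $M_0\times\{0\}$ in some product $M_0\times\mathbb R$, convex in the $\mathbb R$ direction, that carries the vector field to $\partial_t$. In particular, $M_0\times\{0\}$ is a global clock.

## 3 Ambiguities of the path-integral quantization

As in Refs. [4,5], we define the WDW operator of a prescription by the term of order $\varepsilon$ in the action of one time slice of duration $\varepsilon$. A curved target space has no canonical fields, so we join neighbouring points by geodesics. Denoting by $\sigma(q,q')$ half the squared geodesic interval, one slice acts as

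$$(T_\varepsilon\psi)(q)=\frac{e^{-i\pi(m-2)/4}}{(2\pi\hbar\varepsilon)^{m/2}}\int d^mq'\sqrt{-\gamma(q')}\;\mathcal M(q,q')\;e^{\frac i\hbar\left[\sigma(q,q')/\varepsilon-\varepsilon V(q)\right]}\,\psi(q').\tag{3.1}$$

The smooth weight $\mathcal M$ specifies the measure. It satisfies $\mathcal M(q,q)=1$ and is cut off outside a normal neighbourhood of $q$. Only its Taylor expansion at $q'=q$ will matter.

In orthonormal normal coordinates $v$ centred at $q$, we have $\sigma=\frac12\eta_{ij}v^iv^j$ exactly, while $\sqrt{-\gamma}=1-\frac16\mathcal R_{ij}v^iv^j+O(v^3)$. The stationary-phase formula for a quadratic phase replaces an amplitude $F(v)$ by $F(0)+\frac{i\hbar\varepsilon}{2}\eta^{ij}\partial_i\partial_jF(0)+O(\varepsilon^2)$. As a result, $T_\varepsilon\psi=\psi-\frac{i\varepsilon}{\hbar}\widehat H\psi+O(\varepsilon^2)$, where

$$\widehat H\psi=-\frac{\hbar^2}{2}\left[\nabla'^2\big(\mathcal M(q,q')\psi(q')\big)\Big|_{q'=q}-\frac{\mathcal R}{3}\,\psi\right]+V\psi .\tag{3.2}$$

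This expression is exact in $\hbar$. It contains the measure-dependent curvature term known from quantum mechanics in curved space [8–11].

Consider first the measure $\prod_i\mathcal Dq^i$ of a given set of fields. On one slice it is $J\sqrt{-\gamma}\,d^mq$, where $J=(-\gamma)^{-1/2}$ is computed in these fields. Normalizing the slice at its end point gives $\mathcal M=J(q')/J(q)$. Let us also allow a power of the Van Vleck determinant $\Delta=1+\frac16\mathcal R_{ij}v^iv^j+\cdots$, and take $\mathcal M=\Delta^\nu J(q')/J(q)$. Eq. (3.2) becomes

$$\widehat H=J^{-1}\widehat H_W\,J,\qquad \widehat H_W\equiv-\frac{\hbar^2}{2}\left(\nabla^2+W\right)+V,\qquad W=-\frac{1-\nu}{3}\,\mathcal R .\tag{3.3}$$

This operator is Hermitian for the Hilbert-space measure $\mu=J^2$, and $\Psi=J\psi$ obeys an equation independent of $J$. With geodesic slicing, the result of Refs. [4,5] thus extends to any curved target space, with $W=-\mathcal R/3$ for the field-redefinition measures.

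This does not make the theory unique. The exponent $\nu$ is free. More generally, since $\nabla'^2\sigma=m$ at $q'=q$, the weight

$$\mathcal M=\exp\left[\frac1m\Big(W(q)+\frac{\mathcal R(q)}3\Big)\,\sigma(q,q')\right]$$

produces $\widehat H_W$ for *any* real function $W$. Every $\widehat H_W$ therefore comes from a positive local measure. One may also replace $\sigma$ by another discretized kinetic term that agrees with it to second order in $q'-q$. By the Morse lemma, this again changes only the lower-order terms of $\widehat H$.

A rescaling of the wavefunction cannot remove these differences. If $\widehat H_{W_1}b=b\,\widehat H_{W_2}$ for a non-vanishing function $b(q)$, the first-derivative terms give $\nabla b=0$, and then $W_1=W_2$.

## 4 Dressings and the inner product

To describe more general dressings, we regard wavefunctions as half-densities and use the calculus of semiclassical pseudodifferential operators [12]. In a chart, an operator is represented to all orders in $\hbar$ by its Weyl symbol $A_0+\hbar A_1+\cdots$, whose coefficients are smooth functions on an open set of phase space. We need the following standard facts.

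- The adjoint corresponds to complex conjugation. The product is the Moyal product, which at each order involves finitely many derivatives at one point. It satisfies
$$AB=A\cdot B+\frac{i\hbar}{2}\{A,B\}+O(\hbar^2),\qquad [A,B]=i\hbar\{A,B\}+O(\hbar^3),\tag{4.1}$$
where the dot is the pointwise product of symbols.
- The coefficients $A_0$ and $A_1$ do not depend on the chart. The operator is invertible if and only if $A_0$ does not vanish.
- Each smooth function $g$ is the leading symbol of an operator $\widehat g$, which can be taken Hermitian if $g$ is real.
- The symbol of $\widehat H_W$ is $H+O(\hbar^2)$.

We call *quantization* of the model any operator with leading symbol $fH$, where $f(q)>0$. This includes every ordering, every measure of Sect. 3 and every lapse. It also includes non-Hermitian orderings and quantum corrections of arbitrary order in the momenta. An operator that is Hermitian for a measure $\mu$ is included among the Hermitian ones by passing to $\Psi=\sqrt\mu\,\psi$.

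A quantization is invertible away from $\Sigma$, so its solutions are concentrated on $\Sigma$ up to $O(\hbar^\infty)$. We therefore call two quantizations *equivalent* if there are invertible operators $A$, $B$, defined on a neighbourhood of $\Sigma$, such that

$$\widehat H_1\,B=A\,\widehat H_2\tag{4.2}$$

to all orders in $\hbar$. The dressing $\Psi_1=B\Psi_2$ then identifies the solutions of the two WDW equations. An observable $\widehat O$ of the first theory corresponds to $B^{-1}\widehat OB$, which has the same leading symbol. The equivalence of Refs. [4,5] is the special case where $A=B$ is a function of $q$.

If $A=B$ is unitary, the $L^2$ inner product used in Refs. [4,5] is preserved. That product depends on the lapse and may diverge on solutions, so it is useful to consider a second one. Given a global clock, let $\Theta$ be a Hermitian operator equal to $0$ before $S$ and to $1$ after a thin layer around $S$. For a Hermitian quantization, the Klein–Gordon-type flux [13] is

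$$(\Psi,\Psi')=\frac i\hbar\,\big\langle\Psi,[\widehat H,\Theta]\,\Psi'\big\rangle .\tag{4.3}$$

It is finite on solutions carried by the trajectories through a compact part of $S$. It does not depend on $\Theta$, Hermitian or not, since the difference of two choices is compactly supported along these trajectories.

Suppose now that $\widehat H_2=B^\dagger\widehat H_1B$. Then $\Theta_1=B\Theta B^{-1}$ is another admissible choice, and for a solution $\Psi'$ of $\widehat H_2\Psi'=0$ we have

$$B^\dagger[\widehat H_1,\Theta_1]B\,\Psi'=\widehat H_2\Theta\,\Psi'=[\widehat H_2,\Theta]\,\Psi' .$$

Such a dressing therefore preserves the product (4.3), even when the lapses differ.

## 5 Removal of the ambiguities and uniqueness of the quantum theory

**Construction of the dressing.** Assume that there is a global clock, and let $\widehat H_1$, $\widehat H_2$ both have leading symbol $H$. We work on the neighbourhood $\Omega$ of Sect. 2 and look for $B=e^{iG}$.

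The exponential is the value at $u=1$ of the solution of $\partial_uB=iGB$, $B(0)=1$. Order by order in $\hbar$, this is a triangular system of ordinary linear equations, with $B_0=e^{iuG_0}$. Hence $B$ exists, is invertible, and is unitary if $G$ is Hermitian. Moreover,

$$e^{-iG}\widehat H_1e^{iG}=\sum_{n\ge0}\frac{(-i\,\mathrm{ad}_G)^n}{n!}\,\widehat H_1 ,\tag{5.1}$$

where the $n$-th term is $O(\hbar^n)$ by Eq. (4.1).

Suppose that for some $k\ge0$ we have found $G$ such that

$$\widehat H_2-e^{-iG}\widehat H_1e^{iG}=\hbar^{k+1}\,\widehat w_k+O(\hbar^{k+2}).\tag{5.2}$$

For $k=0$, this holds with $G=0$. Let us replace $G$ by $G+\hbar^k\widehat g_k$. The $n=1$ term of Eq. (5.1) changes by $\hbar^{k+1}Xg_k+O(\hbar^{k+2})$, while the terms with $n\ge2$ change by $O(\hbar^{k+2})$. Using Eq. (2.3) to solve $Xg_k=w_k$, we obtain Eq. (5.2) with $k$ replaced by $k+1$. By induction, $G=\sum_k\hbar^k\widehat g_k$ satisfies

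$$\widehat H_2=e^{-iG}\widehat H_1e^{iG}\tag{5.3}$$

on $\Omega$, to all orders. If $\widehat H_1$ and $\widehat H_2$ are Hermitian, each $w_k$ is real. Then each $g_k$ is real and $e^{iG}$ is unitary.

The same argument applies to any common lapse, since the rescaled model has the same clock. If the leading symbols are $f_1H$ and $f_2H$, we apply it to the operators $f_j^{-1/2}\widehat H_jf_j^{-1/2}$. This gives Eq. (4.2) with

$$B=f_1^{-1/2}e^{iG}f_2^{1/2},\qquad A=f_1^{1/2}e^{iG}f_2^{-1/2}.$$

In the Hermitian case $A^{-1}=B^\dagger$, so that $\widehat H_2=B^\dagger\widehat H_1B$.

**The obstruction.** We now make no assumption about clocks. Take $\widehat H_j=\widehat H_{W_j}$, so that $\widehat H_2=\widehat H_1+\frac{\hbar^2}{2}(W_1-W_2)$. Suppose only that Eq. (4.2) holds up to $O(\hbar^3)$, with no unitarity condition.

At order zero, $H(B_0-A_0)=0$. Since $\Sigma$ has empty interior, $A_0=B_0$ and we may write $A=B+\hbar F$. Eq. (4.2) becomes

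$$[\widehat H_1,B]=\hbar\,F\widehat H_1+\frac{\hbar^2}{2}(W_1-W_2)B_0+O(\hbar^3).$$

Expanding with Eq. (4.1) and restricting to $\Sigma$, the orders $\hbar$ and $\hbar^2$ give

$$XB_0=0,\qquad -i\,XB_1=\frac i2\,XF_0+\frac12(W_1-W_2)B_0 .$$

We divide the second equation by $B_0$, which is non-zero and constant along trajectories, and use $F_0=A_1-B_1$. The real part is

$$W_1-W_2=X\,\mathrm{Im}\,\frac{A_1+B_1}{B_0}\qquad\text{on }\Sigma .\tag{5.4}$$

The function on which $X$ acts is independent of the chart and is bounded on compact sets. We have thus obtained a necessary condition:

*(O) If $\widehat H_{W_1}$ and $\widehat H_{W_2}$ are equivalent up to $O(\hbar^3)$, then for each compact $K\subset\Sigma$ the integrals $\int(W_1-W_2)\,dt$ over trajectory segments with both ends in $K$ are uniformly bounded.*

**Necessity of a clock.** It remains to show that, in the absence of a clock, (O) is violated by some function of the fields alone.

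If (D1) fails on $\Sigma$, a trajectory lies in a compact set and hence exists for all times. Then $W_1-W_2=1$ violates (O). This case includes the zeros of $X$. If (D1) holds, we have $dH\neq0$ on $\Sigma$, which is therefore a manifold.

If (D2) fails, there are segments $\Gamma_n$ with both ends in a compact set $K$ that do not lie in any common compact set. By (B), their projections do not lie in any common compact subset of $\mathcal T$. After passing to a subsequence, $\Gamma_n$ passes above a point $q_n$, where the $q_n$ leave every compact set. Choose smooth functions $w_n\ge0$ on $\mathcal T$, supported in a locally finite family of neighbourhoods of the $q_n$, such that $\int_{\Gamma_n}w_n\,dt\ge n$. The sum $w=\sum_nw_n$ is smooth, and $W_1-W_2=w$ violates (O).

In both cases, every non-zero multiple of the function also violates (O). If instead (D1) and (D2) both hold, the theorem quoted in Sect. 2 provides a global clock.

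We can now state our main result.

**Theorem.** *For any model of the form (2.1) whose target space carries a function with timelike gradient, the following statements are equivalent:*

1. *The classical model has a global clock.*
2. *All its quantizations are equivalent, to all orders in $\hbar$.*
3. *The path-integral operators $\widehat H_W$, for $W$ real and smooth on $\mathcal T$, are all equivalent up to $O(\hbar^3)$.*

*When they hold, any two Hermitian quantizations satisfy $\widehat H_2=B^\dagger\widehat H_1B$, and $B$ can be taken unitary if the lapses agree. When they fail, there is a smooth function $w\ge0$ on $\mathcal T$ such that the operators $\widehat H_{cw}$, $c\in\mathbb R$, are pairwise inequivalent.*

**Probability amplitudes.** The series for $G$ also yields a statement about actual operators on $L^2(\mathcal T)$. Let $\widehat H_1$, $\widehat H_2$ be Hermitian differential operators, polynomial in $\hbar$, with leading symbol $H$, and let $K\subset\Omega$ be compact. Multiply the $g_k$ by a real cutoff equal to $1$ near $K$ and compactly supported in $\Omega$. Borel's lemma then gives a bounded self-adjoint operator $G_\hbar$, with smooth compactly supported kernel, whose expansion near $K$ is $G$. The operator $B_\hbar=e^{iG_\hbar}$ is exactly unitary.

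The remainder after $n$ terms in Eq. (5.1) has norm at most $\|\mathrm{ad}^n_{G_\hbar}\widehat H_1\|/n!=O(\hbar^n)$. Consequently, for normalized states microlocalized in $K$,

$$\big\|(\widehat H_1B_\hbar-B_\hbar\widehat H_2)\Psi\big\|=O(\hbar^\infty).\tag{5.5}$$

Now let $\Psi$ be microlocalized in a compact set whose classical evolution exists and stays in $K$ for $|\ell|\le\ell_0$. The semiclassical propagation theorem [12] provides an evolution $\Psi(\ell)$ under $\widehat H_2$, accurate to $O(\hbar^\infty)$, which is smooth, compactly supported and microlocalized in $K$. By Eq. (5.5), $B_\hbar\Psi(\ell)$ solves the evolution equation of $\widehat H_1$ to the same accuracy. For any self-adjoint extensions of the two operators and any normalized $\Psi'$, Duhamel's formula gives

$$\big\langle B_\hbar\Psi',\,e^{-i\ell\widehat H_1/\hbar}B_\hbar\Psi\big\rangle=\big\langle\Psi',\,e^{-i\ell\widehat H_2/\hbar}\Psi\big\rangle+O(\hbar^\infty),\qquad|\ell|\le\ell_0 .\tag{5.6}$$

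The amplitudes that enter the lapse integral therefore agree to all orders. A single expansion $G$ serves for every $K$ and $\ell_0$.

## 6 Application to cosmological models

Consider an isotropic or diagonal class A Bianchi universe with compact spatial sections and volume proportional to $e^{3\alpha}$. It may contain scalar fields $\phi$ with a complete $\sigma$-model metric and a potential $U(\phi)$, in which we include the cosmological constant. We collect the Misner anisotropies $\beta_\pm$, if present, and the scalars into a variable $y$. The latter lives on a complete Riemannian manifold of dimension $n$, with metric $h=6\,d\beta_+^2+6\,d\beta_-^2+ds^2_\phi$.

We set $8\pi G_{\rm N}=1$ and absorb the comoving volume in $\hbar$. For $N=1$, the Lagrangian is

$$L=e^{3\alpha}\left(-3\dot\alpha^2+\tfrac12|\dot y|^2+\tfrac12e^{-2\alpha}r(y)-U(y)\right),\tag{6.1}$$

where $e^{-2\alpha}r$ is the spatial scalar curvature. In the isotropic case, $r=6k$. For the Bianchi models, $r\le0$ except in type IX [14], where $r$ is still bounded above.

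The target-space metric $\gamma=e^{3\alpha}(-6\,d\alpha^2+h)$ is a cone. The function $\tau=\alpha$ has timelike gradient, and the warped-product formula gives

$$\mathcal R=e^{-3\alpha}\left(\mathcal R_h+\tfrac38\,n(n-1)\right).\tag{6.2}$$

The constraint and the equation for $\alpha$ are

$$3\dot\alpha^2=\tfrac12|\dot y|^2+U-\tfrac12e^{-2\alpha}r,\tag{6.3}$$

$$\ddot\alpha=-\tfrac12|\dot y|^2+\tfrac16e^{-2\alpha}r=-\dot\alpha^2+\tfrac13\left(U-|\dot y|^2\right).\tag{6.4}$$

**(a) Non-positive spatial curvature.** Suppose that $r\le0$ and $U\ge0$, with one of the two inequalities strict everywhere. Then $\dot\alpha\ne0$ on $\Sigma$, and Eqs. (6.3), (6.4) give

$$\left|\frac{d\ln|\dot\alpha|}{d\alpha}\right|\le3,\qquad\left|\frac{dy}{d\alpha}\right|\le\sqrt6 .$$

If $\alpha$ remained bounded towards one end of a trajectory, these bounds and the completeness of $h$ would keep the trajectory in a compact set. It would then last for an infinite time with $|\dot\alpha|$ bounded below, which is a contradiction. Thus $\alpha$ takes every real value exactly once, and $\{\alpha=0\}$ is a global clock.

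**(b) Negative cosmological constant.** Let $U=\Lambda<0$, with any of the spatial geometries above. Eq. (6.4) gives $\ddot\alpha\le\Lambda/3<0$. While $\dot\alpha>0$, the expansion rate decreases and $\alpha$ increases, so Eq. (6.3) bounds $|\dot y|$. The solution therefore continues until $\dot\alpha=0$, which occurs in finite time. The case $\dot\alpha<0$ follows by time reversal. Hence $\{\dot\alpha=0\}$ is a global clock.

**(c) The closed scale-factor model.** In the model of Ref. [4], with $a=e^\alpha$ and $\lambda^2=\Lambda/3>0$, the surface $\Sigma$ is the single trajectory $\lambda a=\cosh\lambda t$. Any one of its points is a global clock. All orderings and lapses are therefore equivalent, including those with $W\neq0$. For example, $W=c/a^3$ is removed by $G=\hbar\,\widehat g+O(\hbar^2)$, where on $\Sigma$

$$g=\frac12\int_0^tW\,dt'=\frac{c\lambda^2}{4}\left(\frac{\dot a}{1+\dot a^2}+\arctan\dot a\right).$$

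**(d) Bianchi IX with $U=\Lambda>0$.** We keep any scalars at rest and use the Taub–NUT–de Sitter solutions [15]. With $d\sigma_1=\sigma_2\wedge\sigma_3$ and cyclic permutations, they read

$$ds^2=-\frac{b^2}{P}\,dx^2+b^2(\sigma_1^2+\sigma_2^2)+\frac{4l^2P}{b^2}\,\sigma_3^2,\qquad b^2=x^2+l^2 .$$

The Einstein equations reduce to $xP'-P=\Lambda b^4-b^2$. Setting $\Lambda l^2=1-\delta$, with $0<\delta\le\frac14$, we choose the positive solution

$$P(x)=\frac\Lambda3x^4+(1-2\delta)x^2+\delta\,l^2 .$$

Consider the segments $-1\le x\le1$. Their end points depend continuously on $\delta$ and remain regular at $\delta=0$, so they lie in one compact subset of $\Sigma$. Along the segments, $e^{3\alpha}=2lb\sqrt P$ is uniformly bounded above. Therefore

$$\int e^{-3\alpha}\,dt\ \ge\ \mathrm{const.}\int_{-1}^1\frac{dx}{\sqrt{x^2+\delta}}\ \longrightarrow\ \infty\qquad\text{as }\delta\to0 .$$

Condition (O) is violated for $W_1-W_2\propto e^{-3\alpha}$, and there is no global clock.

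**(e) Closed universe with a compact scalar manifold.** Let $k=1$, and let $U>0$ be any potential on a compact connected scalar manifold of dimension $n\ge1$. The constraint

$$1+\dot a^2=\tfrac13a^2\left(\tfrac12|\dot\phi|^2+U\right)$$

determines $a$ from $(\phi,\dot\phi,\dot a)$, so $\Sigma$ is connected. Define $a_-^2=2/\max U$ and $a_+^2=3/\min U$, and consider the disjoint non-empty open sets

$$\Sigma_-=\{\dot a<0,\ a<a_-\},\qquad\Sigma_+=\{\dot a>0,\ a>a_+\}.$$

Both are invariant under forward evolution. Indeed, the constraint forbids $\dot a=0$ when $a>a_+$. When $a<a_-$, the condition $\dot a=0$ implies $\ddot a/a=U-2/a^2<0$, so a contraction cannot stop.

The initial data that eventually enter $\Sigma_-$, and those that eventually enter $\Sigma_+$, thus form two disjoint non-empty open sets. By connectedness, some trajectory enters neither. For $t\ge0$, it obeys

$$\min(a(0),a_-)\le a\le\max(a(0),a_+).$$

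By (B), it remains in a compact set for an infinite time. Again $\int e^{-3\alpha}dt$ diverges and (O) is violated.

**(f) Closed universe with massive scalars.** For $k=1$ and one canonical scalar with $U=\frac12M^2\phi^2$, there exist non-singular solutions in which $a$ and $\phi$ are periodic (Ref. [16]; Ref. [17], Sect. 3.4). They remain solutions when further massive scalars are added and set to zero. Repeating such an orbit makes $\int e^{-3\alpha}dt$ unbounded, and (O) is violated.

To summarize, *the quantum theory is unique to all orders in $\hbar$ in cases (a)–(c). In cases (d)–(f), the operators $\widehat H_W$ with $W=c\,e^{-3\alpha}$ are pairwise inequivalent.* In particular, among the diagonal class A Bianchi models with $U=\Lambda\ne0$, universality fails only for type IX with $\Lambda>0$.

The inequivalent theories include familiar prescriptions:

- For Bianchi IX without scalars, and for case (f) with $n\ge2$, Eq. (6.2) shows that $\mathcal R$ is a non-zero multiple of $e^{-3\alpha}$. In cases (d) and (f), the measures $\Delta^\nu$ of Sect. 3 then define a different theory for each $\nu$.
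- For one scalar, the ordering $a^{-p}\partial_a a^p\partial_a$ of Hawking and Page [2] becomes $\widehat H_W$ with $W=(p-1)^2e^{-3\alpha}/24$, after setting $\Psi=a^{(p-1)/2}\psi$. With a massive scalar, different values of $|p-1|$ are inequivalent in the closed universe, while all values are equivalent in the open one.

## 7 Comparison with previous works

The closest results are those of Refs. [4,5]. They concern flat target spaces, one choice of lapse, and the orderings that come from Jacobians. Eq. (3.3) reproduces them when $\mathcal R=0$. It also answers a question raised in Ref. [4]: with geodesic slicing, these measures give $W\propto\mathcal R$, whereas general local measures do not.

The curvature term itself is not new. It goes back to DeWitt [8] and Cheng [9], and its dependence on the measure is discussed in Refs. [10,11]. What we add is the criterion that decides whether this term, or any other ambiguity, can be removed, together with its evaluation in Sect. 6. Case (f) with one scalar has a flat target space. It shows that the universality of Ref. [5] cannot be extended to all orderings, even with momentum-dependent dressings.

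Other works select a preferred ordering. Halliwell [3] imposes covariance under rescalings of the lapse, and Horoto and Scholtz [18] use distinguished vector fields on the target space. Mondal, Sahota and Lochan [19] show that orderings related by rescalings of the wavefunction give the same inner products. In our terms, such selection rules choose among equivalent descriptions when a global clock exists, and carry physical content when it does not.

The role of a global time in the unitarity of reduced quantization was emphasized by Hájíček [6]. Its absence in the closed universe with a massive scalar is well known; see for instance Ref. [20].

On the mathematical side, removing lower-order terms by successive conjugations is a standard method of microlocal analysis, and the existence of a cross-section under (D1) and (D2) is due to Duistermaat and Hörmander [7]. Cohomology along gauge orbits is also known to control the deformation quantization of constraints [21]. These general results involve arbitrary functions on phase space. The bound (B) shows that in minisuperspace the absence of a clock is always detected by a potential $W(q)$, and hence by an ordinary second-order WDW equation that comes from a positive measure.

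## 8 Discussion and conclusion

Whether a minisuperspace model has one quantum theory or many is decided by its classical dynamics. An ordering term adds a phase proportional to $\hbar\int W\,dt$ along each history. With a global clock, this phase can be measured from the clock surface and absorbed in the definition of the states, and the procedure continues to all orders. Without one, there are histories that begin and end in a fixed compact region and accumulate arbitrarily large values of this integral for some $W$. No dressing can absorb them. The curvature of the target space plays no role in the criterion.

The result has three limits. First, the equivalence transforms observables together with states. For two Hermitian operators that differ by a potential $\hbar^2W$, the fields are redefined by terms of order $\hbar^2$, so the densities $|\Psi(q)|^2$ need not agree point by point. They do agree for the measures of Eq. (3.3) at fixed $\nu$. Second, the theorem holds to all orders in $\hbar$, but does not control exponentially small effects such as tunnelling, or boundary conditions at the singularity. Third, we have defined the WDW operator of a path integral by its short-time expansion, and have not studied the convergence of the product of slices.

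It would be interesting to know which additional invariants of an ordering are detected by complex trajectories, since these govern the no-boundary and tunnelling wavefunctions. Another open question is the form of the criterion for inhomogeneous models, where the single flow $X$ is replaced by an algebra of constraints.

## References

[1] B. S. DeWitt, "Quantum theory of gravity. I. The canonical theory," Phys. Rev. **160** (1967) 1113.

[2] S. W. Hawking and D. N. Page, "Operator ordering and the flatness of the Universe," Nucl. Phys. B **264** (1986) 185.

[3] J. J. Halliwell, "Derivation of the Wheeler-DeWitt equation from a path integral for minisuperspace models," Phys. Rev. D **38** (1988) 2468.

[4] E. Kaimakkamis, H. Partouche, K. Sil and N. Toumbas, "The exact Wheeler-DeWitt equation for the scale-factor minisuperspace model," arXiv:2412.18532.

[5] V. Franken, E. Kaimakkamis, H. Partouche and N. Toumbas, "Ordering-independent Wheeler-DeWitt equation for flat minisuperspace models," arXiv:2512.23656.

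[6] P. Hájíček, "Origin of nonunitarity in quantum gravity," Phys. Rev. D **34** (1986) 1040.

[7] J. J. Duistermaat and L. Hörmander, "Fourier integral operators. II," Acta Math. **128** (1972) 183.

[8] B. S. DeWitt, "Dynamical theory in curved spaces. I," Rev. Mod. Phys. **29** (1957) 377.

[9] K. S. Cheng, "Quantization of a general dynamical system by Feynman's path integration formulation," J. Math. Phys. **13** (1972) 1723.

[10] L. Parker, "Path integrals for a particle in curved space," Phys. Rev. D **19** (1979) 438.

[11] J. T. Whelan, "Skeletonizations of phase space paths," arXiv:gr-qc/9709051.

[12] M. Zworski, *Semiclassical Analysis*, American Mathematical Society (2012), Chapters 4, 8–12 and 14.

[13] J. Sjöstrand and M. Zworski, "Quantum monodromy and semi-classical trace formulae," J. Math. Pures Appl. **81** (2002) 1.

[14] R. M. Wald, "Asymptotic behavior of homogeneous cosmological models in the presence of a positive cosmological constant," Phys. Rev. D **28** (1983) 2118.

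[15] H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, *Exact Solutions of Einstein's Field Equations*, 2nd ed., Cambridge University Press (2003).

[16] S. W. Hawking, "Quantum cosmology," in *Relativity, Groups and Topology II*, North-Holland (1984).

[17] H.-J. Schmidt, "The massive scalar field in a closed Friedmann universe model: new rigorous results," Astron. Nachr. **311** (1990) 99, arXiv:gr-qc/0108087.

[18] L. Horoto and F. G. Scholtz, "Covariant quantum mechanics in curved spacetimes: From black hole horizons to minisuperspace cosmology," arXiv:2612.34722.

[19] V. Mondal, H. S. Sahota and K. Lochan, "Exact path integrals on half-line in quantum cosmology with a fluid clock and aspects of operator ordering ambiguity," arXiv:2501.11680.

[20] P. A. Höhn, E. Kubalová and A. Tsobanjan, "Effective relational dynamics of a nonintegrable cosmological model," arXiv:1111.5193.

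[21] M. Bordemann, "(Bi)modules, morphismes et réduction des star-produits: le cas symplectique, feuilletages et obstructions," arXiv:math/0403334.
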